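\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype,cite}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\bbox}{\vrule height7pt width4pt depth1pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Sylvester--Gallai theorem for unit circles that may touch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a finite family of unit circles in the plane, at least two of which meet.
We show that some intersection point lies on at most four circles of $\F$.
The number four is best possible, so this determines the correct constant in Bezdek's
Sylvester--Gallai problem for arbitrary families of unit circles.
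Furthermore, if $\F$ is connected and no two circles touch on its outer boundary, then some
intersection point lies on at most three circles. This extends the recent theorem of Kiselev and
Polyanskii on families with no touching pair at all. Both results hold, and are tight, in every
smooth and strictly convex normed plane.
\end{abstract}

\section{Introduction}

A finite family $\F$ of circles induces a planar arrangement $\A(\F)$. Its \emph{vertices} are the
points that lie on at least two circles of $\F$, touching points included. The \emph{multiplicity}
of a vertex is the number of circles through it. The vertices cut the circles into \emph{edges}, and
the circles cut the plane into \emph{faces}. A face with two edges is a \emph{digon}, and a convex
digon is a \emph{lens}. We call $\F$ \emph{connected} if the union of the closed discs bounded by its
circles is connected. The \emph{outer boundary} is the boundary of the unbounded face.

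By the Sylvester--Gallai theorem, pairwise crossing lines that are not all concurrent determine a
vertex of multiplicity two. A.~Bezdek \cite{B92,B99} conjectured that every family of unit circles
containing an intersecting pair has a vertex of multiplicity at most three. This question has been a
main motivation for counting lenses, because digons are what prevents Euler's formula from producing
a vertex of small multiplicity. For pairwise intersecting unit circles, Pinchasi \cite{P02} proved
that there is a vertex of multiplicity two, apart from certain families of four circles. Alon, Last,
Pinchasi and Sharir \cite{ALPS01} verified the conjecture under assumptions on the number of
intersecting pairs. For pairwise intersecting circles the count of digons is now well understood:
$n$ such circles form at most $2n-2$ lenses \cite{P24}, and a simple arrangement of $n>2$ pairwise
crossing pseudo-circles has at most $2n-2$ digons \cite{ADKPR}. No linear bound holds for general
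families of unit circles, as the unit distance problem shows.

For general families two results are known. Last and Pinchasi \cite{LP07} showed that the conjecture
is false as stated: there is a family of unit circles, with many touching pairs, in which every vertex
has multiplicity at least four. Very recently the conjecture was proved when touching is excluded.

\begin{theorem}[Kiselev and Polyanskii \cite{KP26}]\label{theorem:KP}
If a finite family of unit circles has an intersecting pair and no touching pair, then it has a
vertex of multiplicity at most three.
\end{theorem}

Without any restriction, planarity gives a vertex of multiplicity at most five. Indeed, if all
multiplicities were at least six, then every circle that meets another would carry at least three
vertices. Two vertices would then be joined by at most two edges, and every vertex would have at least six
neighbors. Thus the correct constant in Bezdek's problem is four or five. We show that it is four.

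We work in an arbitrary normed plane whose unit ball is smooth and strictly convex. A \emph{unit
circle} is a translate of the boundary of this ball. The reader may think of Euclidean circles
throughout.

\begin{theorem}\label{theorem:four}
Let $\F$ be a finite family of unit circles, at least two of which meet. Then $\A(\F)$ has a vertex of
multiplicity at most four. This bound is tight.
\end{theorem}

Equivalently, if a finite set contains two points at distance at most $2$, then some unit circle
passes through at least two and at most four of its points. The same proof shows that touching pairs
matter only on the outer boundary.

\begin{theorem}\label{theorem:three}
Let $\F$ be a connected finite family of at least two unit circles, no two of which touch at a point
of the outer boundary. Then $\A(\F)$ has a vertex of multiplicity at most three. This bound is tight.
\end{theorem}

Theorem \ref{theorem:three} contains Theorem \ref{theorem:KP}, which we do not use. We do not
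determine all the families that have no vertex of multiplicity at most three, and we do not estimate
the number of vertices of small multiplicity.

The circles have to be translates of one another. For each vertex of a regular icosahedron, take the
circle through its five neighbors. Two of these twelve circles are either disjoint or cross at two
vertices of the icosahedron. Hence every intersection point has multiplicity five, although no two
circles touch and no three have two common points. So Theorems \ref{theorem:four} and
\ref{theorem:three} fail for congruent circles on the sphere and, after a stereographic projection,
for circles of different radii in the plane.

\bigskip

The frame of our proof is due to Kiselev and Polyanskii \cite{KP26}. One walks along the outer
boundary, compares the circles through consecutive vertices, and uses a descent argument of Motzkin
(see \cite{BM90}) in regions where circles behave like lines. The difficulty lies in the edges of the
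outer boundary whose two endpoints are joined by a second circle. We pass such an edge by moving to a
nearby vertex and discarding all the circles through the outer vertex. This lowers the relevant
multiplicities by at most one, or by at most two at a touching, and it is this step that lets us admit
touching circles.

We now fix the notation. Let $e(\theta)$ be the vector of norm one in direction $\theta$, so that
$e(\theta+\pi)=-e(\theta)$. For a unit circle $C$ with center $o$ we write $C(\theta)=o+e(\theta)$,
and we denote by $D(C)$ the closed disc bounded by $C$.

By passing to a component we may assume that $\F$ is connected and has at least two circles. We may
also assume that
\begin{equation}\label{eq:heavy}
\text{every vertex of $\A(\F)$ has multiplicity at least four,}
\end{equation}
or else both upper bounds hold. Near a point of its boundary, the union of the discs leaves a single
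sector uncovered, possibly a cusp. (Two touching discs leave two cusps, but a third circle through
the touching point covers one of them.) Hence the outer boundary is a simple closed curve. Let
$x_1,\ldots,x_N$ be its vertices in counterclockwise order, with the indices extended periodically to
all integers. The \emph{$i$-th edge}, from $x_{i-1}$ to $x_i$, is an arc
$\{C_i(\theta):\sigma_i\leq\theta\leq\tau_i\}$ of a circle $C_i\in\F$. No disc other than $D(C_i)$
meets its relative interior.

A circle through $x_i$ does not cover the end of the $i$-th edge. Its center is therefore
$x_i+e(\varphi)$ for some $\varphi\in[\tau_i,\tau_i+\pi]$. We call $\varphi$ its \emph{angle at}
$x_i$. The largest angle is $\tau_i+\pi$ and belongs to $C_i$. The smallest belongs to $C_{i+1}$,
and it equals $\tau_i$ exactly when $C_i$ and $C_{i+1}$ touch. We choose the real number
$\sigma_{i+1}$ so that this smallest angle is $\sigma_{i+1}+\pi$. The other circles through $x_i$
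are the \emph{middle circles}, and their angles are the \emph{middle angles}. By \eqref{eq:heavy}
there are at least two of them. Put
\[
m_i=\text{the second smallest middle angle at } x_i .
\]
The next theorem is the main step of the proof.

\begin{theorem}\label{theorem:main}
Assume \eqref{eq:heavy} and fix $i$. Suppose that $C_i$ and $C_{i+1}$ do not touch, or that every
vertex has multiplicity at least five. Then $m_i\leq m_{i-1}$ or $m_{i+1}\leq m_{i-1}$.
\end{theorem}

We prove Theorem \ref{theorem:main} in Section \ref{section:main}, and deduce Theorems
\ref{theorem:four} and \ref{theorem:three} in Section \ref{section:four}.

\section{Proof of Theorem \ref{theorem:main}.}\label{section:main}

We begin with some standard facts. Let $C$ and $C'$ be distinct unit circles through a point $p$,
with centers $o$ and $o'$. Their common points are $p$ and $o+o'-p$. If these two points coincide,
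then the circles touch and the discs meet only at $p$. Otherwise the circles cross at both points. By
strict convexity, the arc $C\cap D(C')$ contains no two antipodal points of $C$. Hence
\[
C\cap D(C')=\{C(\theta):a\leq\theta\leq b\},\qquad 0\leq b-a<\pi,\qquad o'=o+e(a)+e(b).
\]
We call $[a,b]$ the \emph{trace} of $C'$ on $C$, and we call $C'\cap D(C)$ the \emph{chord} of $C'$
in $C$. For touching circles both are single points. We shall use two consequences. First, if the
center of $C'$ is $C(a)+e(b)$, then $C'$ meets $C$ exactly at $C(a)$ and $C(b)$. Second, if two points of
$C$ lie in $D(C')$, then the shorter open arc of $C$ between them lies in $\inter D(C')$.

In the Euclidean plane, the facts in the next lemma appear in \cite[Observation 4 and Lemma 9]{KP26}.

\begin{lemma}\label{lemma:chords}
Let $C,C',C''$ be distinct unit circles, and suppose that $C'$ and $C''$ meet $C$. All traces are taken on $C$.
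\begin{enumerate}
\item[(a)] If $p\in C'\cap D(C)$ and the center of $C'$ is $p+e(\theta)$, then $\theta$ belongs to the
trace of $C'$, modulo $2\pi$.
\item[(b)] If the trace of $C'$ is contained in the trace of $C''$, then $D(C')\cap D(C)$ lies in
$\inter D(C'')$, except for a common endpoint of the two chords.
\item[(c)] If the two traces share an interval of positive length, or if both lie in one interval
shorter than $\pi$, then $C'$ and $C''$ have at most one common point in $D(C)$, and they cross there.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.}
Let $o,o',o''$ be the centers. Part (a) holds because $C(\theta)-o'=o-p$ has norm at most one.
In (b), both endpoints of the chord of $C'$ lie in $D(C'')$. The set $D(C')\cap D(C)$ is bounded by
the shorter arcs of $C$ and of $C'$ between these points, and the claim follows.

For (c), suppose that both common points $p$ and $p'=o'+o''-p$, possibly equal, lie in $D(C)$. Then
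$D(C')\cap D(C'')$ lies in $\inter D(C)$, except perhaps for $p$ and $p'$. So the traces share no
interval of positive length. Moreover, if $o'=p+e(\theta)$, then $o''=p'+e(\theta+\pi)$. By (a), the
two traces contain $\theta$ and $\theta+\pi$, respectively. \bbox

\medskip

A family of circles is \emph{linear in $C$} if every two of its members have at most one common point
in $D(C)$ and cross there. Two chords of such a family meet in $\inter D(C)$ exactly when their four
endpoints are distinct and alternate along $C$. They meet on $C$ exactly when they share an endpoint.

A \emph{fan} in a linear family consists of three chords through a point $z$ and a fourth chord, the
\emph{base}, that avoids $z$ and meets all three. The three meeting points are distinct. The
two chords that lead to the extreme ones bound a triangle together with the base, and the remaining chord
divides this triangle in two. The next lemma is Motzkin's descent; compare \cite[Lemma 5]{KP26}.

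\begin{lemma}\label{lemma:fan}
Let $\G$ be a finite family that is linear in $C$. The triangle of every fan of $\G$ contains a point
of $\inter D(C)$ that lies on exactly two circles of $\G$.
\end{lemma}

\noindent{\bf Proof.}
Among the fans whose triangles are contained in the given one, choose a fan whose triangle is minimal
under inclusion. The dividing chord meets the base at a point $u\in\inter D(C)$. Suppose that a third
circle of $\G$ passes through $u$. It crosses the base at $u$, and so it enters one of the two parts of
the triangle. It cannot meet the base or the dividing chord again, so it reaches the third side of
that part. This gives a fan with apex $u$ and a smaller triangle, a contradiction. \bbox

\medskip

Let $P<a<b<Q<P+2\pi$, and let $L$ and $R$ be unit circles with traces $[P,b]$ and $[a,Q]$ on $C$.
Their chords cross at a single point $s$. The closure $\Omega$ of $D(C)\setminus(D(L)\cup D(R))$ is
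bounded by the arc of $C$ corresponding to $[Q,P+2\pi]$ and by two \emph{sides}: the arc of $L$ from
$C(P)$ to $s$, and the arc of $R$ from $C(Q)$ to $s$. The following is a variant of
\cite[Lemma 8]{KP26}.

\begin{lemma}\label{lemma:sides}
Let $\G\subseteq\F\setminus\{C\}$ contain $L$ and $R$, and suppose that the traces on $C$ of the circles of $\G$
lie in $[P,Q]$. If every vertex of $\A(\F)$ in $\inter D(C)$ lies on at least three circles of $\G$,
then there is no vertex of $\A(\F)$ in the relative interior of a side of $\Omega$.
\end{lemma}

\noindent{\bf Proof.}
Let $\G_0$ consist of the circles of $\G$ that meet $\Omega\cap\inter D(C)$. By Lemma
\ref{lemma:chords}(b), the trace of a member of $\G_0\setminus\{L,R\}$ is contained neither in
$[P,b]$ nor in $[a,Q]$. So every trace in $\G_0$ contains $[a,b]$, and $\G_0$ is linear in $C$.

Let $z$ be a vertex in the relative interior of a side, say of the one on $R$. Two more circles of
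$\G_0$ cross $R$ at $z$ and enter $\Omega$. They cannot meet $R$ again in $D(C)$, and they avoid the
open arc $(Q,P+2\pi)$ of $C$. Hence both reach the side on $L$. Together with $R$ they form a fan
with base $L$, whose triangle lies in $\Omega$. By Lemma \ref{lemma:fan}, some vertex in
$\Omega\cap\inter D(C)$ lies on only two circles of $\G_0$, and hence on only two circles of $\G$.
This is a contradiction. \bbox

\medskip

We return to the outer boundary. Every trace on $C_i$ lies in
\[
I_i=[\tau_i,\sigma_i+2\pi].
\]
Consider a circle other than $C_i$. If it has angle $\varphi$ at $x_i$, then its trace on $C_i$ is
$[\tau_i,\varphi]$. If it has angle $\varphi'$ at $x_{i-1}$, then its trace on $C_i$ is
$[\varphi',\sigma_i+2\pi]$. We call the $i$-th edge \emph{long} if some circle of $\F$ other than
$C_i$ passes through both $x_{i-1}$ and $x_i$, and \emph{short} otherwise.

\begin{lemma}\label{lemma:short}
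Suppose that the $i$-th edge is short. Let $\varphi$ be a middle angle at $x_i$, and let $\varphi'$ be a
middle angle at $x_{i-1}$. Then $\varphi\leq\varphi'$, unless $\varphi$ is the largest middle angle at
$x_i$ and $\varphi'$ is the smallest middle angle at $x_{i-1}$.
\end{lemma}

\noindent{\bf Proof.}
Suppose that $\varphi'<\varphi$, and let $L$ and $R$ be the circles with angles $\varphi$ and
$\varphi'$. As the edge is short, $\tau_i<\varphi'<\varphi<\sigma_i+2\pi$. By \eqref{eq:heavy},
Lemma \ref{lemma:sides} applies in $C_i$ with $\G=\F\setminus\{C_i\}$. If some middle circle at $x_i$
has an angle larger than $\varphi$, then its chord crosses that of $R$ in $\inter D(C_i)$. By Lemma
\ref{lemma:chords}(b) the crossing is outside $D(L)$. It therefore lies in the relative interior of a
side of $\Omega$, which is impossible. Symmetrically, no middle angle at $x_{i-1}$ is smaller than
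$\varphi'$. \bbox

\medskip

Since $m_{i-1}$ is not the smallest middle angle at $x_{i-1}$, Lemma \ref{lemma:short} gives
$m_i\leq m_{i-1}$ if the $i$-th edge is short. From now on we assume that it is long, and we prove
that $m_{i+1}\leq m_{i-1}$.

Measure directions so that $\tau_i=0$, and write $I_i=[0,\ell]$. This interval is the trace of a
circle $B$, so $\ell<\pi$. By Lemma \ref{lemma:chords}(c), the family $\F\setminus\{C_i\}$ is linear
in $C_i$. By Lemma \ref{lemma:fan} and \eqref{eq:heavy},
\begin{equation}\label{eq:nofan}
\text{the chords in $C_i$ contain no fan.}
\end{equation}
Let $0\leq c_0<c_1<\dots<c_r=\ell$ be the angles at $x_i$ of the circles other than $C_i$. Here $c_0$
belongs to $C_{i+1}$, the others are the middle angles, and $r\geq2$. At $x_{i-1}$, the circle $B$ has
the smallest middle angle, namely $0$. Hence $m:=m_{i-1}$ satisfies $0<m<\ell$. Let $A$ be the circle
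with angle $m$ at $x_{i-1}$. Its trace on $C_i$ is $[m,\ell]$. Its chord avoids $x_i$ and meets every
chord with trace $[0,c_k]$ and $c_k\geq m$. By \eqref{eq:nofan} there are at most two such chords,
that is,
\begin{equation}\label{eq:below}
c_{r-2}<m .
\end{equation}

We distinguish three cases. In the first two, $C_i$ and $C_{i+1}$ touch. By assumption all
multiplicities are then at least five, so every $x_j$ has at least three middle circles. In
particular $r\geq3$.

\medskip
\noindent{\bf Case 1.} \emph{$c_0=0$ and the $(i+1)$-st edge is short.}
The angle $m_{i+1}$ is not the largest middle angle at $x_{i+1}$. Lemma \ref{lemma:short} and
\eqref{eq:below} give $m_{i+1}\leq c_1<m$, as required.

\medskip
\noindent{\bf Case 2.} \emph{$c_0=0$ and the $(i+1)$-st edge is long.} Put $y=c_1$ and $c=c_2$.

\medskip
\noindent{\bf Case 3.} \emph{$c_0>0$.} Put $y=c_0$ and $c=c_1$.

\medskip
We treat Cases 2 and 3 together. In both of them $0<y<c<\ell$, and $y<m$ by \eqref{eq:below}. Let $E$
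and $H$ be the circles with angles $y$ and $c$ at $x_i$. Follow the chord of $E$ in $C_i$, starting
from $x_i$, and let $q$ be the first vertex after $x_i$. It may be the other endpoint of the chord.

\medskip
\noindent{\bf Step 1.} \emph{Some circle $G\neq E,C_i$ passes through $q$, avoids $x_i$, and has a trace
$[a,b]$ on $C_i$ with $0<a\leq b\leq m$ and $b<c$.}

\smallskip
At least two circles other than $E$ and $C_i$ pass through $q$. By linearity they avoid $x_i$. Each
of them meets the chord of $E$, so its trace $[a,b]$ satisfies $0<a\leq y$. If $b\geq c$, then its
chord meets that of $H$. The chord of $E$ also meets that of $H$, at $x_i$, and $q\notin H$. By
\eqref{eq:nofan}, at most one of these circles has $b\geq c$. Choose one with $b<c$ and call it $G$.

Suppose that $b>m$. Then
\[
0<a\leq y<m<b<c<\ell .
\]
The chord of $A$ crosses the chord of $G$, and it crosses the chord of $H$ at a point
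$p\in\inter D(C_i)$. Since $[a,b]\subset(0,c)$, we have $p\notin G$. By \eqref{eq:heavy}, at least two
circles other than $A$ and $H$ pass through $p$. Let $Z$ be any of them, with trace $[a',b']$. Its
endpoints alternate with those of $[0,c]$ and with those of $[m,\ell]$. Therefore $0<a'<m$ and $b'>c$.

If $a'<a$, then $[a,b]\subset(a',b')$, and $q\in\inter D(Z)$ by Lemma \ref{lemma:chords}(b). But
$x_i\notin D(Z)$, so $Z$ meets the chord of $E$ strictly between $x_i$ and $q$. This contradicts the
choice of $q$. Hence $a\leq a'<b<b'$, and the chords of $Z$ and $G$ meet. We have found three chords
through $p$ that meet the chord of $G$, contrary to \eqref{eq:nofan}. Thus $b\leq m$.

\medskip
\noindent{\bf Step 2.} \emph{The traces on $E$.}

\smallskip
We have $x_i=E(\pi+y)$. A circle through $x_i$ whose angle $\varphi$ exceeds $y$ has trace
$[\varphi,\pi+y]$ on $E$. This includes $C_i$, for which $\varphi=\pi$. Hence $q=E(\kappa)$ with
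$\pi\leq\kappa<\pi+y$.

Let $\G$ be the family of all circles of $\F$ that do not pass through $x_i$. Their discs avoid $x_i$,
because $x_i$ is on the outer boundary. By the choice of $q$, none of their traces on $E$ has an
endpoint in $(\kappa,\pi+y]$. So these traces avoid $(\kappa,\pi+y]$ altogether.

The circle $G$ crosses $E$ at $q$. Its trace on $E$ is therefore $[h,\kappa]$, where
$0<h<\kappa$ and the center of $G$ is $q+e(h)$. Lemma \ref{lemma:chords}(a), applied in $C_i$, gives
$h\in[a,b]$. Consequently
\begin{equation}\label{eq:h}
0<h\leq m\qquad\text{and}\qquad h<c .
\end{equation}
We claim that $x_{i+1}=E(\xi)$ for some $\xi$ with $\pi+y<\xi+2\pi$, and that:
\begin{enumerate}
\item[(i)] the trace on $E$ of every circle of $\G$ lies in $[\xi,\kappa]$;
\item[(ii)] a circle of $\G$ with angle $\varphi$ at $x_{i+1}$ has trace $[\xi,\varphi]$ on $E$, and
$\varphi<\pi$;
\item[(iii)] the circle $L$ with angle $m_{i+1}$ at $x_{i+1}$ belongs to $\G$.
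\end{enumerate}

In Case 3 we have $E=C_{i+1}$. We take $\xi=\tau_{i+1}$, so that $I_{i+1}=[\xi,\pi+y]$ and (i) holds.
In particular $\xi\leq h<c=c_1$. Every circle through $x_i$ other than $E$ has angle at least $c_1$,
so it misses $x_{i+1}$. Thus the $(i+1)$-st edge is short, and (iii) follows. By Lemma
\ref{lemma:short}, every middle angle at $x_{i+1}$ is at most $m_i\leq\ell<\pi$. The angle of
$C_{i+2}$ is smaller still. This proves (ii).

In Case 2 write $T=C_{i+1}$. The middle circles at $x_i$ have traces $[c_k,\pi]$ on $T$. As the
$(i+1)$-st edge is long, the longest of these traces equals $I_{i+1}$. It is the trace $[y,\pi]$ of $E$. Hence
$x_{i+1}=T(y)=E(0)$, and we take $\xi=0$. The chord of $E$ in $T$ is the arc $[\pi+y,2\pi]$ of $E$.
Every other trace on $T$ is contained in that of $E$. By Lemma \ref{lemma:chords}(b), no disc other
than $D(T)$ and $D(E)$ meets the relative interior of this arc. This gives (i). The only circles
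through both $x_i$ and $x_{i+1}$ are $T$ and $E$. At $x_{i+1}$ the circle $E$ has angle $\pi$, and
each circle other than $T$ and $E$ has an angle in $[y,\pi)$. This gives (ii). Finally, $E$ has the
largest of the at least three middle angles at $x_{i+1}$. So $L\neq E$, and (iii) holds.

\medskip
\noindent{\bf Step 3.} \emph{$m_{i+1}\leq h$.}

\smallskip
By (i) we have $\xi\leq h$. Equality would contradict (ii), because the trace of $G$ ends at
$\kappa\geq\pi$. Suppose that $m_{i+1}>h$. Then
\[
\xi<h<m_{i+1}<\kappa<\xi+2\pi .
\]
The traces of $L$ and $G$ on $E$ are $[\xi,m_{i+1}]$ and $[h,\kappa]$. Let $\Omega\subset D(E)$ be the
region that they determine, as in Lemma \ref{lemma:sides}, and let $s$ be the common point of its sides.

We check the last hypothesis of that lemma for $\G$. The circles through $x_i$ with angles larger than
$y$ have traces on $E$ that all contain $[\pi,\pi+y]$. By Lemma \ref{lemma:chords}(c), no two of them
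meet in $\inter D(E)$. In Case 3 these are all the circles outside $\G\cup\{E\}$. In Case 2 there is
one more, namely $T$. So a vertex in $\inter D(E)$ lies on at least $4-1$ circles of $\G$ in Case 3,
and on at least $5-2$ circles of $\G$ in Case 2. By Lemma \ref{lemma:sides}, there is no vertex in the
relative interior of a side of $\Omega$.

Now consider the chords of $H$ and $B$ in $E$. Both start at $x_i$, which lies on the open arc
$(\kappa,\xi+2\pi)$ of $E$, and so both enter $\Omega$. They end at $E(c)$ and $E(\ell)$. These points
are outside $\Omega$, because $\xi<c<\ell<\kappa$. Hence each of the two chords meets a side of
$\Omega$ in $\inter D(E)$. They have no common point in $\inter D(E)$, so at most one of them passes
through $s$. The other yields a vertex in the relative interior of a side, a contradiction.

\medskip
Step 3 and \eqref{eq:h} give $m_{i+1}\leq h\leq m_{i-1}$. This completes the proof of Theorem
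\ref{theorem:main}. \bbox

\section{Proof of Theorems \ref{theorem:four} and \ref{theorem:three}.}\label{section:four}

Suppose that one of the two upper bounds fails for a connected family $\F$. Then either all
multiplicities are at least five, or all are at least four and no two circles touch on the outer
boundary. In both situations Theorem \ref{theorem:main} applies to every $i$. From any index we can
therefore advance by one or by two without increasing $m_i$. This gives an infinite sequence
$i_1<i_2<\cdots$ with
\[
m_{i_1}\geq m_{i_2}\geq\cdots .
\]

Let $\nu(\theta)$ be the direction of the outer normal of the unit ball at $e(\theta)$. We regard
$\nu$ as an increasing homeomorphism of $\mathbb{R}$ with $\nu(\theta+\pi)=\nu(\theta)+\pi$. Along the
$i$-th edge the normal turns by $\nu(\tau_i)-\nu(\sigma_i)$. At $x_i$ it turns by
$\nu(\sigma_{i+1})-\nu(\tau_i)\in[-\pi,0)$, where the value $-\pi$ corresponds to an uncovered cusp.
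The total turning of a counterclockwise simple closed curve is $2\pi$. Hence
$\sigma_{i+N}=\sigma_i+2\pi$, and so $m_{i+N}=m_i+2\pi$ for every $i$. Thus $m_i$ tends to infinity,
a contradiction. This proves both upper bounds.

\medskip

It remains to see that they are tight for every norm. For Euclidean circles this is known
\cite{LP07,P02}. For Theorem \ref{theorem:three}, take three distinct unit vectors $u,v,w$, no two of
them opposite, and the unit circles centered at $0$, $u+v$, $u+w$ and $v+w$. Every two of these
circles cross. The vertices are $u$, $v$, $w$ and $u+v+w$, and each has multiplicity three.

For Theorem \ref{theorem:four}, choose unit vectors $u$ and $v$ such that $v-u$ is also a unit vector.
Let $h_1,\ldots,h_6$ be the vectors $u,v,v-u,-u,-v,u-v$, with indices modulo $6$, and let $\Lambda$ be
the lattice that they generate. Consider the thirteen unit circles centered at
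\[
0,\qquad h_j,\qquad 2h_j\qquad(1\leq j\leq6).
\]
Let $f$ be the linear functional that supports the unit ball at $h_j$, with $f(h_j)=1$. By strict
convexity $f(h_{j\pm1})=1-f(h_{j\mp1})>0$. It follows that the only nonzero vectors of $\Lambda$ of
norm at most $2$ are $h_j$, $h_j+h_{j+1}$ and $2h_j$. Each of them is a sum of two of the vectors
$h_1,\ldots,h_6$. Hence every vertex lies in $\Lambda$, and it differs from the center of each circle
through it by one of these six vectors.

The origin lies on six circles. The point $h_j$ lies on the four circles centered at $0$, $h_{j-1}$,
$h_{j+1}$ and $2h_j$. The point $h_j+h_{j+1}$ lies on the four circles centered at $h_j$, $h_{j+1}$,
$2h_j$ and $2h_{j+1}$. The remaining candidates are $2h_j$, $2h_j+h_{j\pm1}$ and $3h_j$. Each of them
differs by one of the six vectors from just one center, so it is not a vertex. Therefore every vertex
has multiplicity at least four. \bbox

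\end{document}
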